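\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}[2]{\binom{\sigma_{#1}}{#2}}
\newcommand{\two}[4]{\begin{pmatrix}\sigma_{#1}&\sigma_{#2}\\ #3&#4\end{pmatrix}}

\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Sum-shuffle formula and polar parts]{The sum-shuffle formula in Tate algebras from one Laurent expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta values, Tate algebras, twisted power sums}

\begin{document}

\begin{abstract}
We give a short proof of Pellarin's sum-shuffle formula for zeta values in Tate algebras.
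Two consecutive partial sums of a zeta value are the values at $\infty$ and at $0$ of one
rational function, and the formula is read off from the polar parts of a product of two such
functions. The same argument shows that the multiple zeta values span an $\FF_p$-algebra.

\medskip
\noindent\textsc{R\'esum\'e.}
Nous obtenons la formule de m\'elange de Pellarin en calculant les parties polaires d'un produit
de deux fractions rationnelles. Le m\^eme argument traite les produits de poids et de profondeur
quelconques.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF_q$ be a finite field of characteristic $p$, and put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$
and $K_\infty=\FF_q((1/\theta))$. We write $A^+$ for the set of monic polynomials and $A^+(d)$ for
those of degree $d$. Take independent variables $t_i$, $i\in\NN^*=\{1,2,\ldots\}$. For $a\in A$ and
a finite set $\Sigma\subset\NN^*$, put
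$$\chi_{t_i}(a)=a(t_i),\qquad \sigma_\Sigma(a)=\prod_{i\in\Sigma}\chi_{t_i}(a).$$
The Tate algebra $\TT_\Sigma(K_\infty)$ is the completion of $K_\infty[t_i:i\in\Sigma]$ for the Gauss
norm $\|\cdot\|$, normalized by $\|\theta\|=q$. It contains the zeta values
$\sum_{a\in A^+}\sigma_\Sigma(a)a^{-n}$, $n\geq1$.

Pellarin \cite{PEL2} expressed the product of two such values of weight one in terms of simple and
double zeta values. He first treats power sums of degree one, using a space of polynomials stable
under higher derivations. He then identifies the coefficients by means of Chen's formula
\cite{CHE}, and passes to all degrees by Thakur's partition argument \cite{THA}. The result is
extended in \cite[\S 9]{PEL3} and \cite[\S 2]{GP}.

The simplest earlier proof that we know is that of Le and Nguyen \cite[\S 1.4]{LN}, which adapts
Chen's method and covers all weights. The product is written as a sum over pairs $(a,b)$, and these
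fall into four classes: $\deg a>\deg b$, $\deg a<\deg b$, $a=b$, and the rest. On the last class one
applies an explicit decomposition of $a^{-m}b^{-n}$ into partial fractions, redistributes the
twists over $a,a-b$ and over $b,b-a$, and reindexes the resulting double sums.

In the present note the product is never expanded as a sum over pairs. We attach to each
\emph{factor} a rational function whose values at $\infty$ and $0$ are two consecutive partial
sums, and we compute two terms of its Laurent expansion at a pole. All the terms of the formula
then come from the multiplication
$$\Big(\frac{\alpha}{u}+\beta+O(u)\Big)\Big(\frac{\alpha'}{u}+\beta'+O(u)\Big)
=\frac{\alpha\alpha'}{u^2}+\frac{\alpha'\beta+\alpha\beta'}{u}+O(1).$$
There are no cases to distinguish and no two-variable identity to supply. The complete proof is
in \S\ref{proof}. In \S\ref{further} the same argument gives the algebra structure by a single
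induction, without passing through a product formula in depth one. It also gives the general
formula of Le and Nguyen.

The two approaches have common ground. Our identity (\ref{units}) rests on the expansion of
$\sigma_U(a+\lambda c)$ and the sum over $\FF_q^\times$ that are used in \cite{LN}, and (\ref{polar}) is
the qualitative form of partial fraction decomposition. The argument of \cite{LN} is itself
elementary, and becomes short when $m=n=1$. In that case what we remove is the dissection and
rearrangement of the double sum; the saving is greater in higher weight and depth. Obtaining
relations between Euler sums from the poles of a product is a classical device in characteristic
zero, see Flajolet and Salvy \cite{FS} and Bouillot \cite{BOU}. Twisted sums of simple fractions
like ours were studied by Perkins \cite{PER}.

\section{The result}

The following objects come from \cite{PEL1}. All subsets of $\NN^*$ below are finite, and
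\emph{all congruences are modulo $q-1$}.

\begin{Definition}
An \emph{array} is a matrix
$$\cC=\begin{pmatrix}\sigma_{U_1}&\cdots&\sigma_{U_r}\\ n_1&\cdots&n_r\end{pmatrix}$$
with $n_i\in\NN^*$ and pairwise disjoint sets $U_i\subset\NN^*$. It has \emph{depth} $r$,
\emph{weight} $\sum_in_i$ and \emph{type} $\Sigma=U_1\sqcup\cdots\sqcup U_r$. For $d\geq0$, its
\emph{partial sum} and its \emph{twisted power sum} are
$$F_d(\cC)=\sum_{\substack{a_1,\ldots,a_r\in A^+\\ d>\deg a_1>\cdots>\deg a_r}}
\frac{\sigma_{U_1}(a_1)\cdots\sigma_{U_r}(a_r)}{a_1^{n_1}\cdots a_r^{n_r}},\qquad
S_d(\cC)=F_{d+1}(\cC)-F_d(\cC).$$
For the empty array we put $F_d=1$ for all $d\geq 0$. Since $\|S_d(\cC)\|\leq q^{-d}$, the
\emph{multiple zeta value} $\zeta_A(\cC)=\lim_dF_d(\cC)$ exists in $\TT_\Sigma(K_\infty)$.
\end{Definition}

If $\cC$ consists of a column $\one{U}{m}$ followed by a possibly empty array $\cC'$, then
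\begin{equation}\label{first}
F_0(\cC)=0,\qquad S_d(\cC)=F_d(\cC')\sum_{a\in A^+(d)}\frac{\sigma_U(a)}{a^m}.
\end{equation}

Here are the sum-shuffle formula and its version for power sums \cite[Theorems 4 and 7]{PEL2}.

\begin{Theorem}\label{main}
For every $q$ and every decomposition $\Sigma=U\sqcup V$,
\begin{multline*}
\zeta_A\one{U}{1}\zeta_A\one{V}{1}-\zeta_A\one{\Sigma}{2}
=\zeta_A\two{U}{V}{1}{1}+\zeta_A\two{V}{U}{1}{1}\\
-\Bigg(\sum_{\substack{J\subset U\\ |J|\equiv1}}+\sum_{\substack{J\subset V\\ |J|\equiv1}}\Bigg)
\zeta_A\two{\Sigma\setminus J}{J}{1}{1}.
\end{multline*}
Moreover, for every $d\geq0$,
$$S_d\one{U}{1}S_d\one{V}{1}-S_d\one{\Sigma}{2}
=-\Bigg(\sum_{\substack{J\subset U\\ |J|\equiv1}}+\sum_{\substack{J\subset V\\ |J|\equiv1}}\Bigg)
S_d\two{\Sigma\setminus J}{J}{1}{1}.$$
\end{Theorem}

In \cite{PEL2} the two sums are written as one, over ``$J\subset U$ or $J\subset V$''. Only
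$J=\emptyset$ can lie in both $U$ and $V$, and the congruence excludes it when $q>2$. When $q=2$ it
has to be counted twice, as it is here; see Remark \ref{qtwo}.

Let $\cZ_{w,\Sigma}$ be the $\FF_p$-span of the values $\zeta_A(\cC)$ of weight $w$ and type
$\Sigma$. We also prove \cite[Theorem 6]{PEL2}, formulated as in \cite[\S 2]{GP} with repeated
variables allowed (Remark \ref{repeat} shows that they must be).

\begin{Theorem}\label{algebra}
If $\Sigma_1\cap\Sigma_2=\emptyset$, then
$\cZ_{w_1,\Sigma_1}\cZ_{w_2,\Sigma_2}\subset\cZ_{w_1+w_2,\Sigma_1\sqcup\Sigma_2}$.
If arbitrary monomials in the $\chi_{t_i}$, $i\in\Sigma$, are admitted in the first row of an
array, the resulting multiple zeta values span an $\FF_p$-subalgebra of $\TT_\Sigma(K_\infty)$.
\end{Theorem}

\section{Sum-shuffle relations}\label{proof}

\subsection{Two elementary facts}

Fix $d\geq0$. We consider rational functions of a new variable $z$ over the field
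$K(t_i:i\in\Sigma)$. For $a\in A^+(d)$ we use the local parameter $u=z+a$ at the point $z=-a$.

Suppose that $R(z)$ is finite at $\infty$ and has no poles outside these points, and let $P_a(u)$
be its polar part at $-a$. Then $R(z)-\sum_aP_a(z+a)$ has no pole, so it is the constant
$R(\infty)$. At $z=0$ this says
\begin{equation}\label{polar}
R(0)-R(\infty)=\sum_{a\in A^+(d)}P_a(a).
\end{equation}

Next, for $a\in A^+(d)$ and $j\geq1$ we have
\begin{equation}\label{units}
\sum_{b\in A^+(d)\setminus\{a\}}\frac{\sigma_U(b)}{(b-a)^j}
=-\sum_{\substack{J\subset U\\ |J|\equiv j}}\sigma_{U\setminus J}(a)F_d\one{J}{j}.
\end{equation}
Indeed, each $b$ is uniquely $a+\lambda c$ with $\lambda\in\FF_q^\times$ and $c$ monic of degree
$<d$. Expanding $\sigma_U(b)=\prod_{i\in U}(a(t_i)+\lambda c(t_i))$ turns the summand into
$\sum_{J\subset U}\lambda^{|J|-j}\sigma_{U\setminus J}(a)\sigma_J(c)c^{-j}$, and
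$\sum_\lambda\lambda^{|J|-j}$ is $-1$ if $|J|\equiv j$ and $0$ otherwise.

\subsection{Proof of Theorem \ref{main}}

Put
$$\Phi_U(z)=F_d\one{U}{1}+\sum_{b\in A^+(d)}\frac{\sigma_U(b)}{z+b},$$
so that $\Phi_U(\infty)=F_d\one{U}{1}$ and $\Phi_U(0)=F_{d+1}\one{U}{1}$. By (\ref{units}) with
$j=1$, the expansion at $z=-a$ is
$$\Phi_U=\frac{\sigma_U(a)}{u}+\beta_U(a)+O(u),\qquad
\beta_U(a)=F_d\one{U}{1}-\sum_{\substack{J\subset U\\ |J|\equiv1}}\sigma_{U\setminus J}(a)F_d\one{J}{1}.$$
Multiply by the expansion of $\Phi_V$ and apply (\ref{polar}) to $R=\Phi_U\Phi_V$:
\begin{multline}\label{step}
F_{d+1}\one{U}{1}F_{d+1}\one{V}{1}-F_d\one{U}{1}F_d\one{V}{1}\\
=\sum_{a\in A^+(d)}\left(\frac{\sigma_\Sigma(a)}{a^2}
+\frac{\sigma_V(a)\beta_U(a)}{a}+\frac{\sigma_U(a)\beta_V(a)}{a}\right).
\end{multline}
By (\ref{first}), the three terms on the right contribute
$$S_d\one{\Sigma}{2},\qquad
S_d\two{V}{U}{1}{1}-\sum_{\substack{J\subset U\\ |J|\equiv1}}S_d\two{\Sigma\setminus J}{J}{1}{1},$$
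and the last expression with $U$ and $V$ exchanged. Sum (\ref{step}) over $d\geq0$. The left side
telescopes to $\zeta_A\one{U}{1}\zeta_A\one{V}{1}$, and we obtain the first formula. The second
formula is (\ref{step}) itself, because $F_{d+1}=F_d+S_d$ makes its left side equal to
\[
S_d\one{U}{1}S_d\one{V}{1}+S_d\two{U}{V}{1}{1}+S_d\two{V}{U}{1}{1}.\tag*{$\square$}
\]

\section{Further properties: arbitrary weights and depths}\label{further}

Let $\cC$ be a column $\one{U}{m}$ followed by an array $\cC'$, and put
$$\Phi_\cC(z)=F_d(\cC)+F_d(\cC')\sum_{b\in A^+(d)}\frac{\sigma_U(b)}{(z+b)^m}.$$
By (\ref{first}), we again have $\Phi_\cC(\infty)=F_d(\cC)$ and $\Phi_\cC(0)=F_{d+1}(\cC)$. For
$b\neq a$ the binomial series gives $(z+b)^{-m}=\sum_{j\geq m}\binom{-m}{j-m}u^{j-m}(b-a)^{-j}$.
Hence, by (\ref{units}), the full expansion at $z=-a$ is
\begin{equation}\label{laurent}
\Phi_\cC=F_d(\cC)+F_d(\cC')\Bigg(\frac{\sigma_U(a)}{u^m}
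-\sum_{\substack{j\geq m,\ J\subset U\\ |J|\equiv j}}
\binom{-m}{j-m}\sigma_{U\setminus J}(a)F_d\one{J}{j}u^{j-m}\Bigg).
\end{equation}

\subsection{Proof of Theorem \ref{algebra}}

Let $\cC,\cD$ be arrays of disjoint types, with total weight $w$ and total type $\Sigma$. We show,
by induction on $w$, that $F_d(\cC)F_d(\cD)$ is an $\FF_p$-linear combination, independent of $d$,
of partial sums $F_d$ of weight $w$ and type $\Sigma$. This is clear if one of the arrays is empty,
so we assume that neither is.

By (\ref{laurent}), the polar part of $\Phi_\cC\Phi_\cD$ at $-a$ is a finite $\FF_p$-linear
combination, the same for all $d$ and $a$, of terms
$$\sigma_I(a)\,u^{-k}\,F_d(\cE_1)\cdots F_d(\cE_s),\qquad k\geq1,\quad I\subset\Sigma,$$
where the weights of the $\cE_i$ add up to $w-k$ and their types are disjoint with union
$\Sigma\setminus I$. As $w-k<w$, repeated use of the induction hypothesis allows us to take $s=1$.
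When we put $u=a$ and sum over $a$, such a term becomes, by (\ref{first}), the power sum $S_d$ of
the array formed by $\one{I}{k}$ followed by $\cE_1$. So (\ref{polar}) expresses
$$F_{d+1}(\cC)F_{d+1}(\cD)-F_d(\cC)F_d(\cD)$$
as a fixed combination of power sums $S_d$ of weight $w$ and type $\Sigma$. Since
$F_0(\cC)F_0(\cD)=0$, telescoping completes the induction.

Letting $d\to\infty$ gives the first assertion. For the second, give each occurrence of a
$\chi_{t_i}$ in the two factors a variable of its own, apply the first assertion, and substitute
the original variables back. This substitution is a continuous homomorphism of Tate algebras.
\qed

\subsection{Example}

Take $\cC=\one{U}{m}$ and $\cD=\one{V}{n}$ with $\Sigma=U\sqcup V$. Then $F_d(\cC')=F_d(\cD')=1$, and
no induction is needed. Multiplying the two expansions (\ref{laurent}), applying (\ref{polar}) and
summing over $d$ gives
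\begin{align*}
\zeta_A\one{U}{m}\zeta_A\one{V}{n}={}&\zeta_A\one{\Sigma}{m+n}
+\zeta_A\two{U}{V}{m}{n}+\zeta_A\two{V}{U}{n}{m}\\
&-\sum_{j=m}^{m+n-1}\binom{-m}{j-m}\sum_{\substack{J\subset U\\ |J|\equiv j}}
\zeta_A\two{\Sigma\setminus J}{J}{m+n-j}{j}\\
&-\sum_{j=n}^{m+n-1}\binom{-n}{j-n}\sum_{\substack{J\subset V\\ |J|\equiv j}}
\zeta_A\two{\Sigma\setminus J}{J}{m+n-j}{j}.
\end{align*}
Here $\binom{-m}{j-m}=(-1)^{j-m}\binom{j-1}{m-1}$, and $(-1)^j=(-1)^{|J|}$ in $\FF_p$ when
$|J|\equiv j$. So this is the formula of Le and Nguyen \cite[\S 1.4]{LN}; their version with
repeated variables follows by substitution. The case $\Sigma=\emptyset$ is Chen's formula
\cite{CHE}.

\subsection{Two remarks on the statements}

\begin{Remark}\label{qtwo}
Let $q=2$ and $\Sigma=\emptyset$, and omit the first row of the arrays. If $J=\emptyset$ were counted
only once, Theorem \ref{main} would read $\zeta_A(1)^2-\zeta_A(2)=\zeta_A(1,1)$. The left side
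vanishes in characteristic $2$, but the right side does not. Indeed, pairing $a$ with $a+1$ shows
that $\|S_d(1,1)\|\leq4^{-d}$ for $d\geq1$, with equality for $d=1$.
\end{Remark}

\begin{Remark}\label{repeat}
The values of type contained in $\{1\}$ do not span an $\FF_p$-algebra. Write $t=t_1$ and let $k\geq1$. The
coefficient of $t^k$ in $S_d\binom{\chi_t}{n}$ is zero for $d<k$. For $d\geq k$ it has norm at most
$q^{-d(n+q-1)}$, as one sees by grouping the polynomials $a+\lambda$, $\lambda\in\FF_q$, and using
$\sum_\lambda\lambda^i=0$ for $0\leq i<q-1$. For $d=k$ and $n=1$ it equals
$\sum_{a\in A^+(k)}a^{-1}=\prod_{i=1}^k(\theta-\theta^{q^i})^{-1}$, by Carlitz's classical formula.
It follows that the coefficient of $t^2$ has norm $<q^{-2q}$ in every value of type contained in
$\{1\}$, and that the coefficient of $t$ in $\zeta_A\binom{\chi_t}{1}$ has norm $q^{-q}$. The
coefficient of $t^2$ in $\zeta_A\binom{\chi_t}{1}^2$ therefore has norm exactly $q^{-2q}$, and this
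square is not in the span.
\end{Remark}

\end{document}
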